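\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lema}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[defi]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Conservation laws with a rough flux]{Conservation laws with a rough flux: Kirchhoff conditions and uniqueness of the vanishing viscosity limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the viscous approximation of a scalar conservation law $u_t+f(t,x,u)_x=0$ whose flux is discontinuous in time and space. We prove that bounded viscous solutions have a unique weak limit, and that this limit solves the equation, as soon as the flux has one-sided limits in $x$ at almost every time. Only measurability is required in $t$, and only Lipschitz continuity in $u$. This covers all fluxes with bounded variation in $x$. The result follows from a comparison principle for the integrated equation, in which the discontinuities act as junctions with a Kirchhoff condition. We give an application to triangular systems, and we show that convergence may fail when the one-sided limits are missing at a single point.
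\end{abstract}

\maketitle

\section{Introduction.}

Traffic on a road with varying conditions, sedimentation, and flows in heterogeneous porous media lead to scalar conservation laws
\begin{equation}\label{cl}
u_t+f(t,x,u)_x=0\quad\text{in }Q_T:=(0,T)\times\R,\qquad u(0,\cdot)=u_0,
\end{equation}
whose flux is Lipschitz continuous in $u$ but discontinuous in $(t,x)$. Kruzhkov's theory~\cite{kruzhkov} does not apply to them, and a flux with a single jump may already carry infinitely many $L^1$-contractive semigroups of weak solutions~\cite{akr}. A basic question is then whether the approximation
\begin{equation}\label{visc}
u^\e_t+f(t,x,u^\e)_x=\e u^\e_{xx}\quad\text{in }Q_T,\qquad u^\e(0,\cdot)=u_0,
\end{equation}
selects one solution, that is, whether the whole family $(u^\e)$ converges as $\e\to0$.

We prove that it does, provided the $u^\e$ stay bounded and
\begin{center}
\emph{for almost every $t$, the flux has a left and a right limit at every $x$.}
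\end{center}
Precise assumptions are given in Section~\ref{sec:setting}. The typical example is $f=F(v(t,x),u)$, where the bounded coefficient $v$ belongs to $BV_{loc}(Q_T)$, or only to $L^1(0,T;BV_{loc}(\R))$. Its jump set may be dense, its derivative may have a Cantor part, and the positions of its jumps may be merely measurable functions of time. The variation of $v(t,\cdot)$ may also be infinite.

Most of the literature deals with a locally finite number of regular interfaces. After the work of Gimse and Risebro~\cite{gr}, uniqueness was obtained by Karlsen, Risebro and Towers~\cite{krt} under a crossing condition on the fluxes. The interface condition produced by~\eqref{visc} was analyzed without this restriction by Diehl~\cite{diehl}, by Andreianov, Karlsen and Risebro~\cite{akr} and, in several dimensions, by Andreianov and Mitrovi\'c~\cite{am}; see also Guerra and Shen~\cite{gs}. Crasta, De Cicco, De Philippis and Ghiraldin~\cite{cdd,cddg} proved uniqueness theorems for entropy solutions in any dimension, for fluxes of class $SBV$ and with an admissibility condition on the jump set. A rougher dependence on $x$ is allowed by Audusse and Perthame~\cite{ap} and Panov~\cite{panov09}, for time-independent fluxes of a special shape. Compactness methods~\cite{panov10} apply to large classes of fluxes, but they only provide convergent subsequences.

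The closest earlier result is due to Bressan, Guerra and Shen~\cite{bgs}. They proved that the weak limit of $u^\e$ is unique when $f=F(v,u)$ and $v$ is a \emph{regulated function of two variables}. This means that, on finitely many time intervals which cover most of $[0,T]$, the function $v$ is uniformly close to a step function whose values are constant and whose jumps follow finitely many ordered Lipschitz curves with regulated derivatives. Such a coefficient satisfies our assumption, see Remark~\ref{rem:class}. However, their condition restricts the behavior in time. For instance, it does not allow jumps of a fixed size to appear and disappear at a dense set of times, which a $BV$ function may do. To our knowledge, the uniqueness of the limit was open for general $BV$ coefficients, and even more so without regularity in time.

Theorem~\ref{teo:main} settles both cases. It also shows that the limit is a weak solution of~\eqref{cl}, with no bound on the variation of the flux and no genuine nonlinearity, and it characterizes this limit without reference to~\eqref{visc}. The assumption cannot be dropped at a single point (Proposition~\ref{prop:counter}).

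There are two obstacles. The usual uniqueness proofs integrate an entropy inequality and compute the contribution of the jump set by means of traces. Here $f_x$ need not be a measure, and the jump set need not be rectifiable. One may instead follow~\cite{bgs} and pass to the primitive $U$ of $u$, which formally solves
\begin{equation}\label{hj}
U_t+f(t,x,U_x)=0\quad\text{in }Q_T.
\end{equation}
But this Hamiltonian is discontinuous and nonconvex, so the doubling of variables fails too.

Our approach comes from the theory of equations on networks. In their comparison result for degenerate elliptic equations with Kirchhoff conditions, Barles, Ley and Topp~\cite{blt}, building on Lions and Souganidis~\cite{ls16,ls17}, exclude a maximum of the difference of a sub and a supersolution at a vertex by looking only at one-sided Dini slopes. On a degenerate edge, all the slopes between the lower and the upper Dini derivative satisfy the viscosity inequality. This forces the slopes of the two functions apart, and the Kirchhoff condition then gives a contradiction. The useful feature for us is that the argument takes place at one point and requires no relation between the equations on the different edges. We use it in Lemma~\ref{lem:slopes}, for which we claim no novelty.

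The new part of the proof consists in bringing the maximum to a point where this argument applies. First, we express the Kirchhoff condition without locating the interfaces, by means of test functions which are only semiconcave or semiconvex in $x$. Next, we show that, up to an error which is small in $L^1_tL^\infty_x$, the flux looks like a junction with two edges around every point outside a compact set $K$. The set $K$ may meet every time slice, but each curve with bounded speed spends little time in it. Finally, a small penalization pushes the maximum off $K$. This penalization is a width function in the sense of Alberti, Cs\"ornyei and Preiss~\cite{acp}. The observation that errors in $L^1_tL^\infty_x$ are harmless for~\eqref{hj} is already central in~\cite{bgs}.

Section~\ref{sec:setting} contains the assumptions and the facts we need about~\eqref{visc}. Kirchhoff solutions are introduced in Section~\ref{sec:def} and compared in Section~\ref{sec:comp}. In Section~\ref{sec:wp} we prove the convergence theorem, apply it, and give the counterexample. Two measure-theoretic lemmas are proved in the Appendix.

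\section{The equation with a rough flux and its viscous approximation.}\label{sec:setting}

We write $z=(t,x)$, and $|A|$ is the Lebesgue measure of a set $A$. The states range over a compact interval $J=[m,M]$, and $\|\cdot\|$ is the norm of $C(J)$.

\subsection{The flux.}
The function $f:Q_T\times J\to\R$ is bounded and Borel measurable and, for some $L>0$,
\begin{equation}\label{F1}
|f(t,x,p)-f(t,x,q)|\le L|p-q|\quad\text{for all }(t,x)\in Q_T,\ p,q\in J.
\end{equation}
Every element of $C(J)$ is extended to a continuous function on $\R$ which is constant on each side of $J$. We set $f(t,x):=f(t,x,\cdot)\in C(J)$. Our main assumption is
\begin{equation}\label{F2}
\begin{array}{l}
\text{for a.e. $t$, the map $x\mapsto f(t,x)$ agrees almost everywhere with}\\
\text{a map which has a left and a right limit at every point of $\R$.}
\end{array}
\end{equation}
By~\eqref{F1}, it is enough to check this for $x\mapsto f(t,x,p)$, for each fixed $p$.

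Nothing below is affected by a change of $f$ on a null subset of $Q_T$. Under~\eqref{F2}, we replace $f(t,x,p)$ by $\lim_n n\int_x^{x+1/n}f(t,y,p)\,dy$ for $t$ outside a Borel null set, and by $0$ for the remaining $t$. Then $f:Q_T\to C(J)$ is Borel and, for every $t$, the map $f(t,\cdot)$ is right-continuous with left limits.

\begin{rema}\label{rem:class}
Assumption~\eqref{F2} holds if $f(t,\cdot,p)\in BV_{loc}(\R)$ for each $p$ and a.e.\ $t$. It also holds in the setting of~\cite{bgs}. Indeed, apply their definition with accuracy $2^{-n}$. By the Borel--Cantelli lemma, for a.e.\ $t$ the function $v(t,\cdot)$ is a limit of step functions in $L^\infty_{loc}(\R)$.
\end{rema}

To keep the viscous solutions bounded we use the customary condition
\begin{equation}\label{F3}
f(t,x,m)\text{ and }f(t,x,M)\text{ do not depend on }x.
\end{equation}

\subsection{The viscous problem.}\label{sec:visc}
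We recall some standard facts, which do not use~\eqref{F2}. Let $u_0\in L^\infty(\R)$ and $U_0(x)=\int_0^xu_0$, and let $G_t$ be the heat kernel. By Duhamel's formula and the contraction principle, \eqref{visc} has a unique bounded mild solution $u^\e$. It is the $x$-derivative of
\[
U^\e(t,\cdot):=G_{\e t}*U_0-\int_0^tG_{\e(t-s)}*f(s,\cdot,u^\e(s,\cdot))\,ds .
\]
This function is continuous on $\overline{Q_T}$, its derivatives $U^\e_t$ and $U^\e_{xx}$ belong to $L^2_{loc}(Q_T)$, and
\begin{equation}\label{hjvisc}
U^\e_t+f(t,x,U^\e_x)=\e U^\e_{xx}\quad\text{a.e. in }Q_T.
\end{equation}
Restarting the formula at time $t$, we get
\begin{equation}\label{time}
|U^\e(t+s,x)-U^\e(t,x)|\le\|f\|_\infty s+\|u^\e\|_\infty\sqrt{2\e s}.
\end{equation}
The difference $w$ of two solutions of the equation in~\eqref{visc} solves $w_t+(bw)_x=\e w_{xx}$ for some $b$ with $|b|\le L$. This linear equation preserves the sign and does not increase the $L^1$ norm, see~\cite{aronson}. Under~\eqref{F3} the constants $m$ and $M$ are solutions, so $u^\e$ takes its values in $J$ if $u_0$ does.

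\subsection{The maximum principle.}
We use Krylov's maximum principle~\cite[Theorem 7.1]{lieberman} in the following form. Let $W$ be continuous on a compact rectangle $\mathcal R$, with $W_t,W_x,W_{xx}$ locally square integrable in its interior. If $W_t-\e W_{xx}\le L|W_x|+e$ a.e., then
\begin{equation}\label{MP}
\max_{\mathcal R}W\le\max_{\partial_p\mathcal R}W+C(\e,L,\mathcal R)\,\|e\|_{L^2(\mathcal R)},
\end{equation}
where $\partial_p\mathcal R$ is the parabolic boundary. Suppose that the inequality holds in $Q_T$ with $e=0$, that $W\le C(1+|x|)$, and that $W(0,\cdot)\le0$. Then $W\le0$, as one sees by applying~\eqref{MP} to $W-\delta\exp((L+\e)t)\cosh x$ and letting $\delta\to0$.

\section{Definition and properties of Kirchhoff solutions.}\label{sec:def}

In this section $f$ is bounded, measurable and satisfies~\eqref{F1}; nothing else is assumed.

An \emph{upper test function} at $z_0$ is a Lipschitz function $\varphi$, defined near $z_0$, such that $\varphi_{xx}\le C$ in the sense of distributions for some constant $C\geq 0$. We call $\varphi$ a \emph{lower test function} if $-\varphi$ is an upper one.

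\begin{defi}\label{def:sol}
A locally Lipschitz function $U$ on $\overline{Q_T}$ is a Kirchhoff subsolution of~\eqref{hj} if
\[
\essliminf_{z\to z_0}\big(\varphi_t(z)+f(z,\varphi_x(z))\big)\le0
\]
whenever $\varphi$ is an upper test function at $z_0\in Q_T$ and $U-\varphi$ has a local maximum at $z_0$. It is a Kirchhoff supersolution if
\[
\esslimsup_{z\to z_0}\big(\varphi_t(z)+f(z,\varphi_x(z))\big)\ge0
\]
whenever $\varphi$ is a lower test function at $z_0\in Q_T$ and $U-\varphi$ has a local minimum at $z_0$. It is a Kirchhoff solution if it is both.
\end{defi}

Essential limits are used in this way for $L^p$-viscosity solutions~\cite{ccks}, and test functions which are only absolutely continuous in time go back to Ishii~\cite{ishii}. The point here is that the test functions may have corners in $x$, of one sign only. The viscous term allows exactly these corners.

\begin{prop}\label{prop:limit}
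If $\e_n\to0$ and $U^{\e_n}$ converges locally uniformly to a locally Lipschitz function $U$, then $U$ is a Kirchhoff solution of~\eqref{hj}.
\end{prop}

\begin{proof}
The two inequalities are symmetric, so we treat the first one. Suppose it fails for some $\varphi$ and $z_0$. After adding $|z-z_0|^2$ to $\varphi$, we find $\kappa>0$ and a compact rectangle $\mathcal R$ centered at $z_0$ such that $z_0$ is the only maximum point of $U-\varphi$ in $\mathcal R$ and
\begin{equation}\label{strict}
\varphi_t+f(z,\varphi_x)\ge\kappa\ \text{ a.e.},\qquad\varphi_{xx}\le C,\qquad\text{in a neighborhood of }\mathcal R.
\end{equation}
Fix $\e=\e_n$ so small that $C\e\le\kappa$ and
\begin{equation}\label{inner}
\max_{\mathcal R}(U^\e-\varphi)>\max_{\partial\mathcal R}(U^\e-\varphi).
\end{equation}
Let $\varphi^\delta$ be a mollification of $\varphi$, so that $\varphi^\delta_{xx}\le C$ in $\mathcal R$. By~\eqref{hjvisc} and~\eqref{strict}, the function $W=U^\e-\varphi^\delta$ satisfies
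\[
W_t-\e W_{xx}\le-f(z,U^\e_x)-\varphi^\delta_t+\kappa\le L|W_x|+e_\delta,
\]
where $e_\delta=|\varphi^\delta_t-\varphi_t|+L|\varphi^\delta_x-\varphi_x|$ tends to $0$ in $L^2(\mathcal R)$. Letting $\delta\to0$ in~\eqref{MP}, we contradict~\eqref{inner}.
\end{proof}

We now relate Definition~\ref{def:sol} to a junction with two edges. Let $h^\pm\in C(\R)$ and $\lambda\in\R$. We say that a Lipschitz function $W(t,y)$ is a \emph{junction subsolution at level $\lambda$} in an open set if, for all $\psi\in C^2$ and $k\ge0$, at every local maximum point $(t,y)$ of $W-\psi+k|y|$ we have
\begin{equation}\label{junc}
\begin{array}{ll}
\psi_t+h^\pm(\psi_y\mp k)\le\lambda&\text{if }\pm y>0,\\[1mm]
\psi_t+\min\{h^+(\psi_y-k),\,h^-(\psi_y+k)\}\le\lambda&\text{if }y=0.
\end{array}
\end{equation}
For a \emph{junction supersolution} we take $k\le0$ and local minimum points, replace $\min$ by $\max$, and reverse the inequalities. We use the same terms for functions of $y$ alone, dropping $\psi_t$. The second line of~\eqref{junc} is the relaxed form of the Kirchhoff condition $W_y(t,0^-)-W_y(t,0^+)=0$, as in~\cite{ls16,blt}: when the test function violates this condition, one of the two equations has to hold.

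\begin{defi}\label{def:jp}
Let $\beta:(0,T)\to[0,\infty)$ be bounded and measurable. We call $z_0=(t_0,x_0)\in Q_T$ a $\beta$-junction point if there are a neighborhood $\mathcal N$ of $z_0$, a $C^1$ function $\gamma$ with $\gamma(t_0)=x_0$, and $g^\pm\in C(J)$ such that
\[
\|f(t,x)-g^\pm\|\le\beta(t)\quad\text{a.e. in }\mathcal N^\pm:=\{(t,x)\in\mathcal N:\ \pm(x-\gamma(t))>0\}.
\]
\end{defi}

The case $g^+=g^-$ is allowed. We always write $B(t)=\int_0^t\beta(s)\,ds$.

\begin{prop}\label{prop:straight}
Let $z_0$ be a $\beta$-junction point and set $h^\pm(p)=g^\pm(p)-\gamma'(t_0)p$.
\begin{itemize}
\item[(i)] Let $U$ be a Kirchhoff subsolution, and let $\Psi\in C^2$ satisfy $\Psi_t-L|\Psi_x|\ge\kappa$ near $z_0$. For every $\lambda>-\kappa$, the function
\[
\widetilde U(t,y)=(U-\Psi)(t,\gamma(t)+y)-B(t)
\]
is a junction subsolution at level $\lambda$ in a neighborhood of $(t_0,0)$.
\item[(ii)] Let $V$ be a Kirchhoff supersolution. For every $\lambda<0$, the function $\widetilde V(t,y)=V(t,\gamma(t)+y)+B(t)$ is a junction supersolution at level $\lambda$ in a neighborhood of $(t_0,0)$.
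\end{itemize}
\end{prop}

\begin{proof}
Suppose that $\widetilde U-\psi+k|y|$ has a local maximum at a point $(t_1,y_1)$ close to $(t_0,0)$, with $k\ge0$. Then
\[
\varphi(t,x)=\psi(t,x-\gamma(t))-k|x-\gamma(t)|+\Psi(t,x)+B(t)
\]
is an upper test function, and $U-\varphi$ has a local maximum at $(t_1,\gamma(t_1)+y_1)$. Put $p^\pm=\psi_y\mp k$. Almost everywhere in $\mathcal N^\pm$, near this point,
\begin{align*}
\varphi_t+f(z,\varphi_x)&=\psi_t-\gamma'(t)p^\pm+\Psi_t+\beta(t)+f(z,p^\pm+\Psi_x)\\
&\ge\psi_t-\gamma'(t)p^\pm+g^\pm(p^\pm)+\kappa .
\end{align*}
For each sign, the last expression is continuous. Hence Definition~\ref{def:sol} gives~\eqref{junc} at $(t_1,y_1)$ with the level $-\kappa$, and with $\gamma'(t_1)$ instead of $\gamma'(t_0)$ in $h^\pm$.

The slopes which occur in~\eqref{junc} are bounded by the Lipschitz constant $\Lambda$ of $\widetilde U$. This is clear if $y_1\ne0$. If $y_1=0$, the maximum property and $k\ge0$ give $-\Lambda\le p^+\le p^-\le\Lambda$. So (i) holds in any small neighborhood in which $\Lambda|\gamma'(t)-\gamma'(t_0)|\le\lambda+\kappa$.

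For (ii) we use the lower test function $\psi(t,x-\gamma(t))-k|x-\gamma(t)|-B(t)$, with $k\le0$, in the same way.
\end{proof}

\section{Comparison for Kirchhoff sub and supersolutions.}\label{sec:comp}

\begin{teo}\label{teo:comp}
Assume~\eqref{F1} and~\eqref{F2}. Let $U$ be a Kirchhoff subsolution and $V$ a Kirchhoff supersolution of~\eqref{hj}. Then, for all $(\bar t,\bar x)\in Q_T$,
\[
(U-V)(\bar t,\bar x)\le\max_{|x-\bar x|\le L\bar t}(U-V)(0,x).
\]
\end{teo}

We first locate a suitable maximum point, and then study the two functions near that point. The first step relies on the \emph{width} of a compact set $K\subset\R^2$,
\[
w(K):=\sup\Big\{\,\big|\{t:(t,\gamma(t))\in K\}\big|\ :\ \gamma:\R\to\R\text{ is $L$-Lipschitz}\Big\}.
\]

Adding a constant to $V$, we may suppose that the maximum in the statement is $0$. Assume, for a contradiction, that
\[
D:=(U-V)(\bar t,\bar x)>0 .
\]
Let $R=|\bar x|+LT+1$ and $\mathcal R=[0,T]\times[-R,R]$, and let $\Lambda$ be a Lipschitz constant of $U-V$ on $\mathcal R$. Choose $\sigma\in(0,1/2)$ such that $\bar t+2\sigma/L<T$ and $(U-V)(0,x)\le D/4$ for $|x-\bar x|\le L\bar t+2\sigma$. Set
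\[
\rho(t,x)=\sqrt{\sigma^2+(x-\bar x)^2}-\sigma-L(\bar t-t),\qquad\Psi^0=\Theta(\rho),
\]
where $\Theta$ is smooth and nondecreasing, vanishes on $(-\infty,0]$, and is larger than $\max_{\mathcal R}|U-V|$ on $[\sigma,\infty)$. Then $\Psi^0(\bar t,\bar x)=0$ and $\Psi^0_t\ge L|\Psi^0_x|$. Where $\rho<\sigma$ we have $|x-\bar x|<2\sigma+L(\bar t-t)$, and this region meets $\partial\mathcal R$ only at $t=0$. It follows that
\[
U-V-\Psi^0\le D/4\quad\text{on }\partial\mathcal R .
\]

Fix $\kappa,\eta>0$ with $\kappa T+(\Lambda+2)\eta\le D/2$. Lemma~\ref{lem:structure} provides a compact set $K$ and a function $\beta$, with $w(K)<\eta$ and $B(T)<\eta$, such that each interior point of $\mathcal R$ outside $K$ is a $\beta$-junction point. Lemma~\ref{lem:width} provides a smooth function $\Phi$ such that $0\le\Phi\le\eta$, $\Phi_t\ge L|\Phi_x|$, and $\Phi_t\ge1$ near $K$. We define
\[
\Psi=\Psi^0+\kappa t+\Lambda\Phi,\qquad Z=U-V-2B-\Psi,
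\]
so that
\begin{equation}\label{Psi}
\Psi_t-L|\Psi_x|\ge\kappa .
\end{equation}
We have $Z(\bar t,\bar x)\ge D/2$, and $Z\le D/4$ on $\partial\mathcal R$. Therefore $Z$ reaches its maximum over $\mathcal R$ at an interior point $z_0=(t_0,x_0)$.

This point is not in $K$. Indeed, $\Psi_t\ge\Lambda+\kappa$ near $K$ and $B$ is nondecreasing, so $Z$ is strictly decreasing in $t$ near $K$. Consequently
\begin{equation}\label{z0}
z_0\text{ is a $\beta$-junction point and a local maximum point of }Z.
\end{equation}

Two lemmas will show that this is impossible. The first one is the slope argument of \cite[Lemma 4.3 and proof of Theorem 4.1]{blt} and~\cite{ls16,ls17}, for two first-order edges. We include the proof, since our Hamiltonians are not coercive.

\begin{lema}\label{lem:slopes}
Let $u(y)$ be a junction subsolution at level $\lambda_1$ and $v(y)$ a junction supersolution at level $\lambda_2$ in an open interval. If $u-v$ has a local maximum in this interval, then $\lambda_2\le\lambda_1$.
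\end{lema}

\begin{proof}
If the maximum point is not $0$, only one Hamiltonian is involved, it does not depend on $y$, and the usual doubling of variables gives the result~\cite{cil}. So let the maximum point be $0$, with $u(0)=v(0)=0$, and suppose that $\lambda_1<\lambda_2$.

We parametrize both edges by $s\ge0$, setting $u_\pm(s)=u(\pm s)$, $v_\pm(s)=v(\pm s)$ and $H_\pm(p)=h^\pm(\pm p)$. For $i\in\{+,-\}$, we have $H_i(u_i')\le\lambda_1$ and $H_i(v_i')\ge\lambda_2$ in the viscosity sense on some interval $(0,r)$. Let $\underline p_i\le\bar p_i$ be the lower and upper limits of $u_i(s)/s$ as $s\to0^+$, and let $\underline q_i\le\bar q_i$ be those of $v_i(s)/s$. These numbers are finite, and $\underline p_i\le\underline q_i$ because $u\le v$ near $0$.

We claim that
\begin{equation}\label{dini}
H_i\le\lambda_1\ \text{ on }[\underline p_i,\bar p_i],\qquad H_i\ge\lambda_2\ \text{ on }[\underline q_i,\bar q_i].
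\end{equation}
Let $p\in[\underline p_i,\bar p_i]$ and $\nu>0$. Pick $\ell\in(0,r)$ with $u_i(\ell)<(p+\nu)\ell$, and consider
\[
s\mapsto u_i(s)-(p-\nu)s-2\nu s^2/\ell .
\]
This function vanishes at $0$ and is negative at $\ell$. It takes positive values near $0$, since $\bar p_i>p-\nu$. Thus it has a maximum point in $(0,\ell)$, which gives $H_i(p')\le\lambda_1$ for some $p'$ with $|p'-p|\le3\nu$. Letting $\nu\to0$ proves the first half of~\eqref{dini}, and the second half is symmetric.

By~\eqref{dini} the two intervals are disjoint, so $\bar p_i<\underline q_i$. Fix $\mu\in(\lambda_1,\lambda_2)$. By continuity there is $s_i\in(\bar p_i,\underline q_i)$ with $H_i(s_i)=\mu$. The function
\[
\theta(y)=\frac{s_+-s_-}{2}\,y+\frac{s_++s_-}{2}\,|y|
\]
has slope $s_i$ on the edge $i$. Hence $u\le\theta\le v$ near $0$, with equality at $0$. If $s_++s_-\le0$, we may use $\theta$ in~\eqref{junc} for $u$, and we get $\mu\le\lambda_1$. Otherwise we may use it for $v$, and we get $\mu\ge\lambda_2$. Both conclusions are false.
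\end{proof}

The second lemma removes the time variable. It uses a regularization along the junction, as in~\cite{ls17} and~\cite[Section 15.3]{bc}.

\begin{lema}\label{lem:time}
Near $(t_0,0)$, let $W_1$ be a junction subsolution at level $\lambda_1$ and $W_2$ a junction supersolution at level $\lambda_2$. If $W_1-W_2$ has a strict local maximum at $(t_0,0)$, then $\lambda_2\le\lambda_1$.
\end{lema}

\begin{proof}
For small $r>0$ and $\alpha>0$, define on $S=\{|t-t_0|<r,\ |y|<r\}$
\begin{align*}
W_1^\alpha(t,y)&=\max_{|s-t_0|\le2r}\big\{W_1(s,y)-(t-s)^2/\alpha\big\},\\
W_2^\alpha(t,y)&=\min_{|s-t_0|\le2r}\big\{W_2(s,y)+(t-s)^2/\alpha\big\}.
\end{align*}
These functions are Lipschitz. The optimal $s$ satisfy $|t-s|=O(\alpha)$, so $W_j^\alpha\to W_j$ uniformly. Since~\eqref{junc} is invariant under time translations, for small $\alpha$ the functions $W_j^\alpha$ satisfy in $S$ the same inequalities as the $W_j$. We fix such an $\alpha$, small enough for $W^\alpha_1-W^\alpha_2$ to have a local maximum at some $(t_1,y_1)\in S$.

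The functions $W_1^\alpha$ and $-W_2^\alpha$ are semiconvex in $t$, and their sum has a maximum at $(t_1,y_1)$. Hence $\partial_tW_1^\alpha$ and $\partial_tW_2^\alpha$ exist at this point and have the same value $b$. Given $\nu>0$, there is an open square $S'\subset S$ centered at $(t_1,y_1)$ such that
\begin{equation}\label{dt}
|\partial_tW_j^\alpha-b|\le\nu\quad\text{at each point of $S'$ where this derivative exists.}
\end{equation}
Indeed, the $t$-derivative of the convex function $W_1^\alpha+t^2/\alpha$ lies between its backward and forward difference quotients with a fixed small step, and these are continuous in $(t,y)$. The same applies to $-W_2^\alpha+t^2/\alpha$.

Let $u=W_1^\alpha(t_1,\cdot)$. Suppose that $u-\psi+k|y|$ has a local maximum at $y_2$, where $(t_1,y_2)\in S'$, $\psi\in C^2(\R)$ and $k\ge0$. Adding $(y-y_2)^2$ to $\psi$, we may assume that the maximum is strict. Then
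\[
W_1^\alpha(t,y)-\psi(y)+k|y|-n(t-t_1)^2
\]
has local maximum points $(t^n,y^n)$ which tend to $(t_1,y_2)$ as $n\to\infty$. By semiconvexity, $\partial_tW_1^\alpha(t^n,y^n)$ exists and equals $2n(t^n-t_1)$, so this number is at least $b-\nu$ by~\eqref{dt}. We write~\eqref{junc} at $(t^n,y^n)$ and pass to the limit. If $y_2=0$ and $y^n\ne0$ along a subsequence, we obtain a bound on one of the two terms of the minimum, which is enough. Thus $u$ is a junction subsolution at level $\lambda_1-b+\nu$ near $y_1$.

Likewise, $v=W_2^\alpha(t_1,\cdot)$ is a junction supersolution at level $\lambda_2-b-\nu$ near $y_1$. Lemma~\ref{lem:slopes} gives $\lambda_2\le\lambda_1+2\nu$, and $\nu$ is arbitrary.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{teo:comp}]
We return to~\eqref{z0} and add $|z-z_0|^2$ to $\Psi$. The maximum of $Z$ at $z_0$ becomes strict and, by~\eqref{Psi}, we still have $\Psi_t-L|\Psi_x|\ge\kappa/2$ near $z_0$. By Proposition~\ref{prop:straight}, near $(t_0,0)$ the function $\widetilde U$ is a junction subsolution at level $-\kappa/3$, and $\widetilde V$ is a junction supersolution at level $-\kappa/4$. Their difference is $Z(t,\gamma(t)+y)$, which has a strict local maximum at $(t_0,0)$. Lemma~\ref{lem:time} yields $-\kappa/4\le-\kappa/3$, a contradiction.
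\end{proof}

\section{Well-posedness, applications and optimality.}\label{sec:wp}

\subsection{Convergence of the vanishing viscosity method.}

\begin{teo}\label{teo:main}
Assume~\eqref{F1}, \eqref{F2} and~\eqref{F3}, and let $u_0:\R\to J$ be measurable.
\begin{itemize}
\item[(i)] Equation~\eqref{hj} has a unique Kirchhoff solution $U$ with $U(0,\cdot)=U_0$. As $\e\to0$, $U^\e\to U$ locally uniformly on $\overline{Q_T}$ and, for every $t\in[0,T]$,
\[
u^\e(t,\cdot)\rightharpoonup u(t,\cdot):=U_x(t,\cdot)\quad\text{weakly-$*$ in }L^\infty(\R).
\]
\item[(ii)] The function $u$ is a weak solution of~\eqref{cl}, and $f(\cdot,u^\e)\rightharpoonup f(\cdot,u)$ weakly-$*$ in $L^\infty(Q_T)$.
\item[(iii)] If $\tilde u$ is the limit associated with $\tilde u_0:\R\to J$, then, for every $t$,
\[
\|u(t,\cdot)-\tilde u(t,\cdot)\|_{L^1(\R)}\le\|u_0-\tilde u_0\|_{L^1(\R)} .
\]
\end{itemize}
\end{teo}

\begin{proof}
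The functions $U^\e_x=u^\e$ take their values in $J$. By~\eqref{time} and Ascoli's theorem, each sequence $\e_n\to0$ has a subsequence along which $U^\e$ converges locally uniformly to a Lipschitz function equal to $U_0$ at $t=0$. This function is a Kirchhoff solution by Proposition~\ref{prop:limit}, and there is at most one such solution by Theorem~\ref{teo:comp}. This proves (i). Statement (iii) holds for $\e>0$, and it passes to the limit by lower semicontinuity.

For (ii), we show that~\eqref{hj} holds almost everywhere. Let $R,\eta>0$, and take $K$ and $\beta$ from Lemma~\ref{lem:structure}. Consider a $\beta$-junction point, with $\mathcal N$ open. Using the test functions $\psi+B$ with $\psi\in C^2$, we see that $U-B$ is a viscosity subsolution, in the usual sense, of $W_t+g^\pm(W_x)=0$ in $\mathcal N^\pm$. Similarly, $U+B$ is a supersolution. Lipschitz sub and supersolutions satisfy their inequalities almost everywhere, so $|U_t+g^\pm(U_x)|\le\beta(t)$ a.e.\ in $\mathcal N^\pm$. It follows that
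\[
|U_t+f(z,U_x)|\le2\beta(t)\quad\text{a.e. in }\big((0,T)\times(-R,R)\big)\setminus K .
\]
Using constant curves in the definition of $w$ and Fubini's theorem, we get $|K|\le2R\,w(K)$. Therefore
\[
\int_0^T\!\!\int_{-R}^R|U_t+f(z,U_x)|\,dx\,dt\le4R\eta+2R\eta\big(\|U_t\|_\infty+\|f\|_\infty\big).
\]
Since $\eta$ and $R$ are arbitrary, $U_t+f(z,u)=0$ a.e. Multiplying by $\zeta_x$, with $\zeta\in C_c^\infty([0,T)\times\R)$, and integrating by parts, we obtain the weak formulation of~\eqref{cl}. Finally, the uniformly bounded functions $f(\cdot,u^\e)=\e U^\e_{xx}-U^\e_t$ converge to $-U_t=f(\cdot,u)$ in the sense of distributions, hence weakly-$*$.
\end{proof}

\begin{rema}\ \\
(i) Assumption~\eqref{F3} only serves to bound $u^\e$. Statements (i) and (ii) hold without it whenever $\sup_\e\|u^\e\|_\infty<\infty$.\\
(ii) Suppose that, for a.e.\ $z$, the function $f(z,\cdot)$ is strictly convex or strictly concave on $J$. Then the convergence in Theorem~\ref{teo:main} is strong in $L^1_{loc}$. Indeed, by statement (ii), any Young measure generated by $(u^\e)$ gives equality in Jensen's inequality for $f(z,\cdot)$, so it is a Dirac mass for a.e.\ $z$.
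\end{rema}

\subsection{Triangular systems.}
Consider the system
\begin{equation}\label{tri}
v_t+g(v)_x=0,\qquad u_t+F(v,u)_x=0,
\end{equation}
with $v\in\R^n$ and $u\in J$. The speed $F_u$ may coincide with a characteristic speed of the first equation, so the system need not be hyperbolic. In~\cite{bgs} it is treated for $n=1$ under restrictions on the shape of $g$, which ensure that $v$ is regulated in two variables. For $BV$ data no such restriction is needed.

\begin{coro}
Let $F:\R^n\times J\to\R$ be locally Lipschitz, with $F(\cdot,m)$ and $F(\cdot,M)$ constant. Let $v$ be a bounded weak solution of the first equation in~\eqref{tri} such that $v(t,\cdot)\in BV_{loc}(\R)$ for a.e.\ $t$. Then, for every measurable $u_0:\R\to J$, the solutions of
\[
u^\e_t+F(v,u^\e)_x=\e u^\e_{xx},\qquad u^\e(0,\cdot)=u_0,
\]
converge weakly-$*$ as $\e\to0$ to a function $u$, and $(v,u)$ is a weak solution of~\eqref{tri}. This applies in particular when $n=1$, $g$ is any locally Lipschitz function, and $v$ is the entropy solution with an initial datum in $BV(\R)$.
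\end{coro}

\begin{proof}
The map $v\mapsto F(v,\cdot)$ is continuous from $\R^n$ to $C(J)$, so $f=F(v(t,x),\cdot)$ satisfies~\eqref{F1}--\eqref{F3}. For the last statement, recall that the total variation of a scalar entropy solution does not increase in time.
\end{proof}

\subsection{Smoothing the flux.}
The flux is often regularized at the same time as viscosity is added. This does not change the limit if the smoothing length is small enough compared with $\e$. For $h>0$, let the superscript $h$ denote the average in the space variable over $(x-h/2,x+h/2)$.

\begin{prop}
Under the assumptions of Theorem~\ref{teo:main}, replace $f$ by $f^h$ in~\eqref{visc}, where $0<h=h(\e)\le\e/L$. Then $U^\e$ and $u^\e$ still converge to $U$ and $u$ as in Theorem~\ref{teo:main}\,(i).
\end{prop}

\begin{proof}
The flux $f^h$ satisfies~\eqref{F1} and~\eqref{F3} with the same bounds as $f$, so only Proposition~\ref{prop:limit} has to be checked again. Let $\varphi$ and $\mathcal R$ be as in~\eqref{strict}. Since $\varphi_x-Cx$ is nonincreasing in $x$, the oscillation of $\varphi_x(t,\cdot)$ on $(x-h/2,x+h/2)$ is at most $h(2C-\varphi^h_{xx}(t,x))$, for a.e.\ $(t,x)$. Averaging~\eqref{strict}, we obtain a.e.\ in $\mathcal R$
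\[
\varphi^h_t+f^h(z,\varphi^h_x)\ge\kappa-Lh\,(2C-\varphi^h_{xx})\ge\kappa-2C\e+\e\varphi^h_{xx}.
\]
For small $\e$, we may thus apply~\eqref{MP} to $U^\e-\varphi^h$ with $e=0$. In the limit, this contradicts the fact that $z_0$ is the only maximum point in $\mathcal R$.
\end{proof}

\subsection{The one-sided limits cannot be dispensed with.}

\begin{prop}\label{prop:counter}
There is a time-independent flux which satisfies~\eqref{F1} and~\eqref{F3}, has one-sided limits at every $x\ne0$, and has the following property. For $u_0=0$ and every $t\in(0,T]$, the family $u^\e(t,\cdot)$ has no weak-$*$ limit as $\e\to0$.
\end{prop}

\begin{proof}
Let $r_0=1/2$ and $r_{k+1}=r_k^3$. Set $c(x)=(-1)^k$ for $r_{k+1}<|x|\le r_k$, and $c(x)=0$ elsewhere. On $J=[-3,3]$ we take
\[
f(x,p)=\min\{1,3-|p|\}\,\big(\sgn(x)\,p+c(x)\big).
\]
Let $\e_k=r_k^2$. Let $\phi_k$ be the even function with $\phi_k(0)=0$ whose derivative is continuous, is affine on $[0,r_{k+1}]$ and on $[r_{k+1},r_k]$, and satisfies
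\[
\phi_k'(0)=0,\qquad\phi_k'(r_{k+1})=-2r_k,\qquad\phi_k'=2\ \text{ on }[r_k,\infty).
\]
Then $|\phi_k'|\le2$ and $\phi_k\ge-2r_k^2$. Moreover $\e_k\phi_k''=-2$ on $(0,r_{k+1})$, and $\e_k\phi_k''=2r_k/(1-r_k)\le4r_k$ on $(r_{k+1},r_k)$. If $k$ is even, then $c=1$ on the latter interval and $c\ge-1$ elsewhere. Checking the three intervals, we find
\[
f(x,\phi_k')-\e_k\phi_k''\ge1-6r_k\quad\text{a.e. in }\R .
\]
The maximum principle gives $U^{\e_k}\le\phi_k+2r_k^2-(1-6r_k)t$ for even $k$. Changing $U^\e$ into $-U^\e$ amounts to changing $c$ into $-c$, so $-U^{\e_k}$ satisfies the same bound for odd $k$. Hence $(U^\e)$ has two locally uniform limit points $U^1$ and $U^2$ with
\[
U^1(t,0)\le-t,\qquad U^2(t,0)\ge t .
\]
On the other hand, $|f(x,p)|\le L|p|+\exp(r_0-x)$. For $\e\le1$, the maximum principle then gives $|U^\e(t,x)|\le t\exp((L+1)t+r_0-x)$. Thus $U^1(t,x)$ and $U^2(t,x)$ both tend to $0$ as $x\to+\infty$. It follows that $U^1_x(t,\cdot)\ne U^2_x(t,\cdot)$ for $t>0$.
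\end{proof}

By Proposition~\ref{prop:limit}, both $U^1$ and $U^2$ are Kirchhoff solutions. So Theorem~\ref{teo:comp} also fails for this flux.

\subsection{Further questions.}
We leave two questions open. The first is whether the convergence in Theorem~\ref{teo:main} is strong whenever $f(z,\cdot)$ is affine on no interval; the usual entropy estimates are not available under~\eqref{F2} alone. The second concerns~\eqref{tri} with viscosity in both equations. The shock profiles of $v$ should then enter the junction condition, which may no longer be the Kirchhoff one.

\appendix
\section{}

The first lemma is the only place where~\eqref{F2} is used.

\begin{lema}\label{lem:structure}
Assume~\eqref{F1} and~\eqref{F2}, and let $R,\eta>0$. There are a compact set $K\subset[0,T]\times[-R,R]$ and a bounded measurable function $\beta\ge0$ such that $w(K)<\eta$, $\int_0^T\beta<\eta$, and every point of $((0,T)\times(-R,R))\setminus K$ is a $\beta$-junction point.
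\end{lema}

\begin{proof}
Fix $\delta>0$. Recall that $f(t,\cdot)$ is right-continuous with left limits.

\smallskip\noindent\emph{Step 1. A step function at each time.}
Set $\xi_0(t)=-R$ and, recursively, $f_j(t)=f(t,\xi_j(t))$ and
\[
\xi_{j+1}(t)=\min\Big\{R,\ \inf\{x>\xi_j(t):\ \|f(t,x)-f_j(t)\|>\delta\}\Big\}.
\]
By right-continuity, the infimum may be taken over rational $x$, so all the $\xi_j$ and $f_j$ are Borel. For the same reason, $\xi_{j+1}(t)>\xi_j(t)$ if $\xi_j(t)<R$, and $\|f_{j+1}(t)-f_j(t)\|\ge\delta$ if $\xi_{j+1}(t)<R$. If we had $\xi_j(t)<R$ for all $j$, then $f(t,\cdot)$ would have no left limit at $\sup_j\xi_j(t)$. Hence $N(t)=\min\{j:\xi_j(t)=R\}$ is finite, and
\begin{equation}\label{step}
\|f(t,x)-f_j(t)\|\le\delta\quad\text{for }\xi_j(t)\le x<\xi_{j+1}(t),\quad0\le j<N(t).
\end{equation}

\smallskip\noindent\emph{Step 2. Regular and rough parts of the jumps.}
For each $j$, choose a sequence $(\gamma_{j,n})_{n\ge1}$ in $C^1(\R)$ which maximizes the measure of $\bigcup_n\{\xi_j=\gamma_{j,n}\}$. A maximizer exists, since countably many sequences can be merged into one. Let $n_j(t)$ be the first $n\geq 1$ such that $\xi_j(t)=\gamma_{j,n}(t)$, and let $n_j(t)=0$ if there is none. By maximality,
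\begin{equation}\label{null}
\big|\{t:\ n_j(t)=0,\ \xi_j(t)=\gamma(t)\}\big|=0
\end{equation}
for every $\gamma\in C^1(\R)$. A Lipschitz function agrees with a $C^1$ function outside a set of arbitrarily small measure~\cite[Section 6.6]{eg}. So~\eqref{null} holds for every Lipschitz $\gamma$.

By Lusin's theorem, there is a compact set $E\subset(0,T)$ with $T-|E|<\delta$ such that the countably many functions $N$, $n_j$, $\xi_j$, $f_j$ all have continuous restrictions to $E$. Since $N$ and the $n_j$ take integer values, $E$ is a finite union of disjoint compact sets $E_k$, on each of which $N$ has a constant value $N_k$ and $n_1,\dots,n_{N_k-1}$ are constant. For $1\le j<N_k$, we call the pair $(k,j)$ \emph{regular} if $n_j\ge1$ on $E_k$, and \emph{rough} otherwise.

\smallskip\noindent\emph{Step 3. The set $K$.}
We extend $\xi_j|_{E_k}$ to a function $\xi_{k,j}$ on $\R$. For a regular pair we take the $C^1$ function $\gamma_{j,n_j}$, and for a rough pair we take any continuous extension. We also set $\xi_{k,0}=-R$ and $\xi_{k,N_k}=R$. By affine interpolation on the gaps of $E_k$, we extend $f_j|_{E_k}$ to a continuous map $f_{k,j}:\R\to C(J)$ bounded by $\|f\|_\infty$. Choose disjoint open sets $O_k$, with $E_k\subset O_k\subset(0,T)$, on which $\xi_{k,0}<\xi_{k,1}<\dots<\xi_{k,N_k}$. With $O=\bigcup_kO_k$, we define
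\[
K=\big(([0,T]\setminus O)\times[-R,R]\big)\ \cup\bigcup_{(k,j)\text{ rough}}\{(t,\xi_{k,j}(t)):\ t\in O_k\}.
\]
This set is compact, because $\partial O_k$ does not meet $O$. Let $\gamma$ be Lipschitz. If $t\in E$ and $(t,\gamma(t))\in K$, then $n_j(t)=0$ and $\gamma(t)=\xi_j(t)$ for some $j$. By~\eqref{null} these times form a null set. Therefore $w(K)\le T-|E|<\delta$.

\smallskip\noindent\emph{Step 4. The other points.}
Let $\beta=2\delta+2\|f\|_\infty\mathbf 1_{(0,T)\setminus E}$, and let $(t_0,x_0)\in((0,T)\times(-R,R))\setminus K$. Then $t_0\in O_k$ for some $k$, and there are two cases.
\begin{itemize}
\item If $x_0=\xi_{k,j}(t_0)$ for a regular pair, we take $\gamma=\xi_{k,j}$, $g^-=f_{k,j-1}(t_0)$ and $g^+=f_{k,j}(t_0)$.
\item If $\xi_{k,j}(t_0)<x_0<\xi_{k,j+1}(t_0)$ for some $j$, we take $\gamma\equiv x_0$ and $g^\pm=f_{k,j}(t_0)$.
\end{itemize}
Let $(t,x)$ be close to $(t_0,x_0)$, with $\pm(x-\gamma(t))>0$. If $t\in E$, then $t\in E_k$, and~\eqref{step} and the continuity of the extensions give $\|f(t,x)-g^\pm\|\le2\delta$. If $t\notin E$, this norm is at most $2\|f\|_\infty$. So $(t_0,x_0)$ is a $\beta$-junction point.

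Since $\int_0^T\beta\le2\delta(T+\|f\|_\infty)$, it remains to take $\delta$ small.
\end{proof}

The second lemma is a version of the construction of width functions in~\cite{acp}.

\begin{lema}\label{lem:width}
Let $K\subset\R^2$ be a nonempty compact set with $w(K)<\eta$. There is $\Phi\in C^\infty(\R^2)$ such that $0\le\Phi\le\eta$, $\Phi_t-L|\Phi_x|\ge0$ in $\R^2$, and $\Phi_t-L|\Phi_x|\ge1$ in a neighborhood of $K$.
\end{lema}

\begin{proof}
The functions $\chi_n=\min\{1,(2-n\dist(\cdot,K))^+\}$ are Lipschitz, have compact support, and decrease to $\mathbf 1_K$. We claim that, for some $n$,
\begin{equation}\label{occupation}
\int_\R\chi_n(t,\gamma(t))\,dt\le\eta\quad\text{for every $L$-Lipschitz }\gamma .
\end{equation}
Otherwise, for each $n$ some $\gamma_n$ violates this inequality. The graphs of the $\gamma_n$ meet the support of $\chi_1$, so a subsequence converges locally uniformly to an $L$-Lipschitz function $\gamma$. By monotonicity, $\int\chi_l(t,\gamma(t))\,dt\ge\eta$ for each $l$. Letting $l\to\infty$ gives $w(K)\ge\eta$, which is false.

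Fix $n$ as in~\eqref{occupation}, write $\chi=\chi_n$, and set
\[
\Phi^0(t,x)=\sup\Big\{\int_{-\infty}^0\chi(t+s,x+\gamma(s))\,ds:\ \gamma\text{ is $L$-Lipschitz},\ \gamma(0)=0\Big\}.
\]
This is a supremum of equi-Lipschitz functions, and $0\le\Phi^0\le\eta$. Extending a curve by a segment of slope $c\in[-L,L]$, we obtain, for $\tau>0$,
\[
\Phi^0(t+\tau,x+c\tau)\ge\Phi^0(t,x)+\int_0^\tau\chi(t+s,x+cs)\,ds .
\]
Let $\Phi=\Phi^0*\varrho$, where $\varrho\ge0$ is a mollifier supported in the ball of radius $1/(2n)$. We convolve the last inequality with $\varrho$, divide by $\tau$ and let $\tau\to0$. This gives $\Phi_t+c\,\Phi_x\ge\chi*\varrho$ for all $|c|\le L$. The function $\chi*\varrho$ is nonnegative, and it equals $1$ within distance $1/(2n)$ of $K$.
\end{proof}

\end{document}
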